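\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{A short proof of Lai's bound for the largest prime divisor of $n!+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $P(m)$ for the largest prime divisor of an integer $m>1$, and let $f$ be a nonzero polynomial with integer coefficients. We give a short proof that, for every $\lambda<8$, the inequality $P(n!+f(n))>\lambda n$ holds on a set of positive lower density. This contains a theorem of Lai, in which the constant is $1+9\log 2\approx 7.238$. One more paragraph raises $8$ to $9$. The main new step is to replace the product of nearby terms $n!+f(n)$ by their least common multiple.
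\end{abstract}

\maketitle

\section{Introduction}

Every prime divisor of $n!+1$ exceeds $n$. How much larger than $n$ must the largest one be, at least for infinitely many $n$? To state what is known, write $P(m)$ for the largest prime divisor of an integer $m>1$.

In 1976, Erd\H{o}s and Stewart \cite{ES76} proved that the upper limit of $P(n!+1)/n$ is greater than $2$. Luca and Shparlinski \cite{LS05} obtained the lower bound $5/2$, and did so for every sequence $n!+f(n)$ with $f\in\mathbb{Z}[X]\setminus\{0\}$. For $f=1$, Stewart \cite{Ste04} reached $11/2$. The best result we know of is due to Lai \cite[Theorem 1.1]{Lai21}, who showed in 2021 that
\[ \limsup_{n\to+\infty}\frac{P(n!+f(n))}{n}\geqslant 1+9\log 2\approx 7.238 \]
for every such $f$, and that for each $\varepsilon>0$ the inequality $P(n!+f(n))>(1+9\log 2-\varepsilon)n$ holds on a set of positive lower asymptotic density. Here the lower asymptotic density of $A\subset\mathbb{N}$ is $\liminf_{x\to+\infty}\#(A\cap[1,x])/x$.

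Since $1+9\log2<8$, both of Lai's assertions are contained in the following theorem, of which we give a short proof.

\begin{theorem}\label{thm}
Let $f\in\mathbb{Z}[X]\setminus\{0\}$ and $0<\lambda<8$. The positive integers $n$ with $n!+f(n)>1$ and $P(n!+f(n))>\lambda n$ form a set of positive lower asymptotic density. In particular,
\[ \limsup_{n\to+\infty}\frac{P(n!+f(n))}{n}\geqslant 8. \]
\end{theorem}

The general plan is that of \cite{LS05,Ste04,Lai21}: multiply together terms $n!+f(n)$ with $n\leqslant x$ that have no large prime divisor, and bound the power of each prime $p$ in the product. By Stewart's method, $T$ terms divisible by $p$, with indices in an interval of length $L$, contribute at most about $\frac12L\log^2T$ to the logarithm of the product. The bound $T\ll x^{2/3}$ of Luca and Shparlinski for the number of such indices below $p$ turns this into $\frac29L\log^2x$. Lai keeps this bound for $T$, and lowers $\frac29$ to $\frac1{9\log 2}$ by a combinatorial study of how the gaps between the indices change as indices are removed.

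Our new step, Lemma \ref{lem:blocks}, reduces $T$ instead. Nearby terms have a small greatest common divisor, so within a block of about $\sqrt{x/\log x}$ indices the product can be replaced by the least common multiple at negligible cost. Each prime then sees only one term from each block. Hence $T\leqslant x^{1/2+o(1)}$, which gives the coefficient $\frac18<\frac1{9\log2}$.

We therefore need neither Lai's combinatorial lemma \cite[Lemma 2.7]{Lai21} nor the bound $T\ll x^{2/3}$, and there is enough room to treat small and large primes alike. We also dispense with Heath-Brown's theorem on prime gaps \cite{Hea79}, which is used in \cite{Lai21} to show that a certain integer is nonzero. Counting powers of $2$ does this job here. Apart from the formulas of Legendre and Stirling, the only result we quote is the prime number theorem.

A separate estimate for the small primes improves $8$ to $9$, and gives lower density at least $(9-\lambda)/8$ for $1\leqslant\lambda<9$. This is not needed for Lai's theorem, and is proved at the end in Remark \ref{rem}.

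\section{Notation and preliminary lemmas}

Fix $f\in\mathbb{Z}[X]\setminus\{0\}$ and $\delta\in(0,1/2]$. For a large real number $x$, put
\[ u_n=n!+f(n),\qquad L=\delta x,\qquad I=\mathbb{Z}\cap(x-L,x],\qquad k=\lceil\log x\rceil. \]
The constants implied by $O$ and $\ll$ depend only on $f$ and $\delta$, and $x$ is always assumed large in terms of $f$ and $\delta$. The exponent of a prime $p$ in a nonzero rational number $r$ is written $\ord_p(r)$. For $n\in I$ we have $u_n>1$ and
\begin{equation}\label{size}
1\leqslant|f(n)|\leqslant x^{O(1)},\qquad \log u_n=n\log x+O(x).
\end{equation}

The rational function $\rho(X)=Xf(X-1)/f(X)$ tends to $+\infty$ as $X\to+\infty$, so it is eventually strictly increasing and greater than $1$. In particular it has both properties on $I$. For $a<b$ in $I$, define
\[ R(a,b)=\rho(a+1)\rho(a+2)\cdots\rho(b)=\frac{b!\,f(a)}{a!\,f(b)}>1. \]
Every common divisor of $u_a$ and $u_b$ divides the integer
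\begin{equation}\label{pair}
\frac{b!}{a!}\,u_a-u_b=\frac{b!}{a!}\,f(a)-f(b)=f(b)\bigl(R(a,b)-1\bigr).
\end{equation}

Part (i) of the next lemma is the basic estimate of \cite{LS05,Ste04,Lai21}. The proof of part (ii) follows the pattern of Singmaster's bound \cite{Sin71} for the multiplicity of a binomial coefficient.

\begin{lemma}\label{lem:pairs}
\textup{(i)} For $a<b$ in $I$, we have $\log\gcd(u_a,u_b)\ll(b-a)\log x$.

\textup{(ii)} Any given number is equal to $R(a,b)$ for only $O(\log x)$ pairs $a<b$ in $I$.
\end{lemma}

\begin{proof}
(i) The integer \eqref{pair} is nonzero and has absolute value at most $x^{b-a+O(1)}$.

(ii) For $n\in I$, Legendre's formula gives $\ord_2(n!)=n+O(\log x)$, and \eqref{size} gives $\ord_2(f(n))\ll\log x$. Hence
\[ \ord_2(R(a,b))=b-a+O(\log x), \]
so the value of $R(a,b)$ leaves $O(\log x)$ choices for $h=b-a$. Each $h$ allows at most one $a$, because $R(a,a+h)=\rho(a+1)\cdots\rho(a+h)$ is strictly increasing in $a$.
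\end{proof}

The idea of the next lemma, to compare two gaps of nearly equal length and cancel a factorial, is Stewart's \cite{Ste04}. For general $f$, the integer $N$ below appears in \cite[Lemma 2.4]{Lai21}.

\begin{lemma}\label{lem:power}
Let $q\geqslant1$ be a power of a prime $p$, and suppose that $q\mid u_n$ for $t\geqslant1$ distinct indices $n\in I$. Then
\begin{equation}\label{crude}
\log q\ll\frac{x\log x}{t}.
\end{equation}
If moreover $k^4\leqslant t\leqslant x/\log x$, then
\begin{equation}\label{fine}
\log q\leqslant\frac Lt\bigl(\log t+O(1)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
List the $t$ indices in increasing order, and call a pair $(a,b)$ of successive ones a \emph{gap} of length $b-a$. The $t-1$ gaps have total length less than $L$. For $t\geqslant2$, Lemma \ref{lem:pairs}(i) applied to the shortest gap gives \eqref{crude}. For $t=1$ it follows from \eqref{size}.

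Now let $k^4\leqslant t\leqslant x/\log x$ and put $\ell=L/(t-k^3)$. Fewer than $t-k^3$ gaps are longer than $\ell$, so at least $k^3$ gaps have length in $(0,\ell]$. If we cut $(0,\ell]$ into $k$ equal parts, one part contains the lengths of at least $k^2$ gaps. By Lemma \ref{lem:pairs}(ii), $R$ is not constant on these gaps. Thus there are gaps $(a,b)$ and $(c,d)$ with $R(a,b)\neq R(c,d)$ such that $h=b-a$ satisfies $h\leqslant\ell$ and $h\leqslant d-c\leqslant h+\ell/k$. Consider the nonzero integer
\[ N=f(b)f(d)\bigl(R(a,b)-R(c,d)\bigr)=f(a)f(d)\frac{b!}{a!}-f(b)f(c)\frac{d!}{c!}. \]
By \eqref{pair}, $q$ divides both $f(b)(R(a,b)-1)$ and $f(d)(R(c,d)-1)$, so $q\mid N$. Also $h!\mid N$, since $b!/a!$ and $d!/c!$ are products of at least $h$ consecutive integers. Finally, $\gcd(q,h!)\leqslant p^{h/(p-1)}\leqslant2^h$ by Legendre's formula. Therefore
\[ q\left(\frac h{2e}\right)^h\leqslant\frac{q\,h!}{2^h}\leqslant\lcm(q,h!)\leqslant|N|\leqslant x^{h+\ell/k+O(1)}. \]
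The function $y\log(2ex/y)$ increases on $(0,2x)$, and $h\leqslant\ell\leqslant x$, so
\[ \log q\leqslant\ell\log\frac{2ex}{\ell}+\ell+O(\log x). \]
Here $x/\ell\leqslant t/\delta$ and $\ell=(1+O(1/k))L/t$. As $\log t\leqslant k$ and $\log x\ll L/t$, we obtain \eqref{fine}.
\end{proof}

We now come to the passage from products to least common multiples.

\begin{lemma}\label{lem:blocks}
Let $S\subset I$ and $Z=\prod_{n\in S}u_n$. Then $Z$ has a positive divisor $M$ such that $\log Z=\log M+O(x^2)$ and, for every prime $p$,
\begin{equation}\label{perprime}
\ord_p(M)\log p\leqslant\frac L8\log^2x+O(x\log x\log\log x).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $S\neq\emptyset$. Put $H=\lceil\sqrt{x/\log x}\,\rceil$, and partition $S$ into nonempty blocks $S_1,\dots,S_T$, each contained in a run of $H$ consecutive integers, with $T\ll x/H\leqslant\sqrt{x\log x}$. Let
\[ M_j=\lcm\{u_n:n\in S_j\},\qquad M=M_1\cdots M_T. \]
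Then $M\mid Z$. In the other direction,
\[ \prod_{n\in S_j}u_n\quad\text{divides}\quad M_j\prod_{\substack{a,b\in S_j\\a<b}}\gcd(u_a,u_b). \]
Indeed, given a prime $p$, choose $m\in S_j$ with $\ord_p(u_m)$ maximal. The power of $p$ in $u_m$ divides $M_j$, and the power of $p$ in any other term $u_n$ of the block divides $\gcd(u_m,u_n)$. In all the blocks together there are at most $xH$ pairs $a<b$, each with $b-a<H$. So Lemma \ref{lem:pairs}(i) gives
\[ \log(Z/M)\ll xH^2\log x\ll x^2. \]

Now fix $p$, and let $q_1\geqslant\dots\geqslant q_T\geqslant1$ be the exact powers of $p$ in $M_1,\dots,M_T$, rearranged in decreasing order. Then $q_t$ divides at least $t$ of the $M_j$. Being a power of a prime, it divides a term $u_n$ from each of the corresponding blocks, so Lemma \ref{lem:power} applies. Using \eqref{crude} for $t<k^4$ and \eqref{fine} for $k^4\leqslant t\leqslant T$, we get
\begin{align*}
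\ord_p(M)\log p=\sum_{t\leqslant T}\log q_t
&\leqslant L\sum_{t\leqslant T}\frac{\log t+O(1)}{t}+O\Biggl(\sum_{t<k^4}\frac{x\log x}{t}\Biggr)\\
&\leqslant\frac L2\log^2T+O(x\log x\log\log x).
\end{align*}
Since $\log T\leqslant\frac12\log x+O(\log\log x)$, this proves \eqref{perprime}.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Choose $\delta\in(0,1/2]$ so small that $\theta=\lambda/(8(1-\delta))$ is less than $1$. Apply Lemma \ref{lem:blocks} to
\[ S=\{n\in I:P(u_n)\leqslant\lambda n\}. \]
Every prime divisor of $M$ is at most $\lambda x$, and by the prime number theorem there are $(\lambda+o(1))x/\log x$ primes up to $\lambda x$. We bound $\log Z$ from below by \eqref{size}, and from above by summing \eqref{perprime} over these primes:
\begin{equation}\label{compare}
\#S\cdot(1-\delta)x\log x-O(x^2)\leqslant\log Z\leqslant\left(\frac\lambda8+o(1)\right)Lx\log x.
\end{equation}
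Hence $\#S\leqslant(\theta+o(1))L$ as $x\to+\infty$. Since $\#I=L+O(1)$, at least $(1-\theta-o(1))\delta x$ positive integers $n\leqslant x$ satisfy $u_n>1$ and $P(u_n)>\lambda n$. The set of all such $n$ therefore has lower asymptotic density at least $(1-\theta)\delta>0$. This proves Theorem \ref{thm}, and with it Lai's theorem. \qed

\begin{remark}\label{rem}
\emph{For $1\leqslant\lambda<9$, the set in Theorem \ref{thm} has lower asymptotic density at least $(9-\lambda)/8$.}

To see this, take any $\delta\in(0,1/2]$ and define $S$, $Z$ and $M$ as above. A prime $p\leqslant x-L$ divides $n!$ for every $n\in I$, so it divides $u_n$ only if it divides $f(n)$. This happens for $O(x/p)$ indices $n\in I$: either they lie in at most $\deg f$ residue classes modulo $p$, or $p$ divides every coefficient of $f$ and so $p\ll1$. Ordering these indices by decreasing $\ord_p(u_n)$ and summing \eqref{crude} gives
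\[ \ord_p(Z)\log p\ll\left(1+\log\frac xp\right)x\log x. \]
With $\pi(y)$ the number of primes up to $y$, we have
\[ \sum_{p\leqslant x}\left(1+\log\frac xp\right)=\pi(x)+\int_2^x\frac{\pi(y)}{y}\,dy\ll\frac{x}{\log x}. \]
So the primes $p\leqslant x-L$ contribute $O(x^2)$ to $\log Z$, and hence to $\log M$. We then need \eqref{perprime} only for $x-L<p\leqslant\lambda x$, which replaces $\lambda$ by $\lambda-1+\delta$ on the right of \eqref{compare}. Thus
\[ \#S\leqslant(\theta'+o(1))L,\qquad\theta'=\frac{\lambda-1+\delta}{8(1-\delta)}. \]
Adding these bounds at the scales $x,(1-\delta)x,(1-\delta)^2x,\dots$ shows that the set in question has lower density at least $1-\theta'$. Letting $\delta\to0$ proves the claim.
\end{remark}

\end{document}
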